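# Leakage and Locking of Divergence-Free Finite Elements on Polygonal Approximations of Curved Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exactly divergence-free finite elements can lock when a curved no-slip wall is replaced by an inscribed polygon. Gjerde and Scott proposed Nitsche's method as a remedy. The expected $H^1$ error is $\mathcal O(h^{3/2}+H^k)$, where $h$ is the size of the wall faces, $H$ is the global mesh size, and $k$ is the polynomial degree. We determine when this estimate holds. For a fixed penalty parameter $\mu$, in two and three dimensions, it holds if and only if the pressure is constant on the wall. Otherwise the wall leaks and the method is exactly of first order. In two dimensions we obtain matching upper and lower bounds for the excess error, uniformly in $\mu$ up to the strongly imposed condition. The expected rate holds for every smooth flow and every shape-regular mesh when $h^{-1/2}\lesssim\mu\lesssim h^{-1}$, and neither end of this range can be improved. We also construct a parameter-free, pressure-robust method that attains the expected rate in both dimensions using only the mesh.

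## 1. Introduction

Polygonal approximation of a curved wall is delicate for exactly divergence-free finite elements. Gjerde and Scott [12] traced spurious drag values for the Scott–Vogelius element [21] to a local obstruction. Suppose that the wall turns at a vertex shared by only two triangles. Then every continuous, divergence-free piecewise polynomial that vanishes on the wall has zero gradient at that vertex, whatever the true shear may be.

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, have a curved wall $\Gamma$ and a polytopal remaining boundary $\Sigma$. With the viscosity scaled to one, the Stokes problem is

$$
-\Delta u+\nabla p=f,\quad \operatorname{div}u=0\quad\text{in }\Omega,\qquad u=0\ \text{ on }\Gamma,\qquad u=g\ \text{ on }\Sigma. \tag{1.1}
$$

The Scott–Vogelius–Nitsche method keeps the velocity exactly divergence-free and imposes the condition on the polygonal wall $\Gamma_h$ by Nitsche's technique [19], with penalty weight $\mu/h$. The computations in [12] show that this removes the spurious drag. By analogy with the scalar theory [2, 4], one expects

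$$
\|u-u_h\|_{H^1(\Omega_h)}\le C\,(h^{3/2}+H^k). \tag{1.2}
$$

Scott has posed the proof of (1.2) as a prize problem [20], which we cite from memory. To keep the answer independent of conventions, we allow both usual viscous forms and both usual boundary fluxes, and we track $\mu$ in every estimate. The scheme analyzed is (3.4). It is posed on divergence-free fields and has no pressure term on the wall.

Existing error estimates follow two routes. The first uses more information about $\Gamma$, through curved elements [18, 7] or a boundary value correction [16]. The second keeps the polygon and relies on a uniformly inf–sup stable pair. Boffi and Li [5] prove the geometric order $h^{3/2}$ under that hypothesis. They also show that it fails for Scott–Vogelius pairs with nearly singular boundary vertices, which are the vertices at issue here. Such vertices can be removed by modifying the mesh [8]. It is also known that weak enforcement of the normal velocity lets the pressure enter the velocity error [16, 10]. To our knowledge, none of this work decides (1.2).

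We show that two mechanisms compete. The first is a leak. The wall pressure is balanced only by the penalty, as in a pure penalty method [1], and this produces a normal velocity of size $h/\mu$. Set $\chi=0$ if $p$ is constant on $\Gamma$ and $\chi=1$ otherwise. For the $H^1$ error $E$, Theorem 5.3 gives

$$
\chi\,\frac h\mu\lesssim E+h^2,\qquad E\lesssim H^k+\mu^{1/2}h^{3/2}+\chi\,\frac h\mu\qquad(d=2,3).
$$

Thus (1.2) is false in general for fixed $\mu$, and true when $\chi=0$. An energy estimate alone bounds the leak only by $(h/\mu)^{1/2}$. The sharp order comes from a cancellation in the symmetry term of Nitsche's form.

The second mechanism is locking, which returns as $\mu$ grows. For $d=2$, let $\mathcal V_2$ be the set of wall vertices that belong to exactly two triangles, and put

$$
\varepsilon_h:=H^k+h^{3/2},\qquad \Lambda_h:=h\Big(\sum_{z\in\mathcal V_2}|\nabla u(z)|^2\Big)^{1/2}\lesssim h^{1/2}. \tag{1.3}
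$$

For walls of nonvanishing curvature, Theorem 5.4 states that

$$
E+\varepsilon_h\simeq\varepsilon_h+\chi\,\frac h\mu+\min\{1,\mu h^2\}\,\Lambda_h ,
$$

uniformly up to $\mu=\infty$. The upper bound holds for every smooth wall. In particular, the unmodified method attains (1.2) when $h^{-1/2}\lesssim\mu\lesssim h^{-1}$. For $d=3$ we do not determine the sharp dependence on large $\mu$.

Both mechanisms can be removed by constraining only the mean velocity on each wall face, as for the Crouzeix–Raviart element [6]. We combine this with a local version of Linke's reconstruction of the test function [15]. Edgewise mean constraints, enforced by corrections in the kernel of the equilibrium operator, were used for simply supported plates by Tian, Wu, and Zhou [23]. We use this technique in the kernel of the divergence. The resulting method satisfies (1.2) for $d=2,3$, with a constant independent of the pressure (Theorem 6.1). None of our velocity estimates restricts singular or nearly singular vertices.

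Section 2 fixes the continuous and discrete geometry, and Section 3 defines the two methods. Section 4 constructs the divergence-free boundary corrections. Sections 5 and 6 contain the error analysis of the Nitsche method and of the mean-constrained method. Appendix A constructs the interpolant used throughout.

## 2. Stokes problem and geometric setting

### 2.1. The continuous problem

Let $k\ge4$ if $d=2$ and $k\ge6$ if $d=3$. The domain $\Omega$ is bounded, connected, and Lipschitz. The wall $\Gamma\neq\emptyset$ consists of finitely many closed $C^\infty$ components of $\partial\Omega$. The remaining components, if any, are polytopal and form $\Sigma$. We write $n$ for the outward normal and $\pi$ for the closest-point projection onto $\Gamma$.

Fix a solution of (1.1) with $u\in H^{k+1}(\Omega)^d$ and $p\in H^k(\Omega)$, both smooth up to the wall in a neighborhood of $\Gamma$. Let $\bar p$ be the mean of $p$ over $\Gamma$, and set $q:=p|_\Gamma-\bar p$. Thus $\chi=0$ exactly when $q=0$.

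The constants in $\lesssim$ and $\simeq$ may depend on $\Omega$, $k$, the mesh constants, and the fixed data and solution. They never depend on $h$, $H$, or $\mu$. The size $h$ is always sufficiently small.

**Lemma 2.1 (extension and leak field).** There is a tubular neighborhood $U$ of $\Gamma$ with the following properties.

(i) The velocity extends to $U$ as $u=\operatorname{curl}A$, where $A$ is smooth and $|A|\lesssim\operatorname{dist}(\cdot,\Gamma)^2$. The potential $A$ is scalar if $d=2$.

(ii) There is a smooth divergence-free field $w$ on $\overline\Omega\cup U$ with $w=qn$ on $\Gamma$ and $w=0$ on $\Sigma$. If $\chi=0$, then $w=0$.

*Proof.* Identify divergence-free fields with closed $(d-1)$-forms. On $U\cap\overline\Omega$, apply the homotopy formula along the segments from $\pi(x)$ to $x$. Since $u=0$ on $\Gamma$, it gives a smooth potential $A$ of $u$. The length of the segment and the size of $u$ on it are both $\mathcal O(\operatorname{dist}(x,\Gamma))$. Hence $A$ vanishes to second order on $\Gamma$, and any smooth extension of $A$ proves (i).

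The closed form $\pi^*(q\,ds)$ corresponds to a divergence-free field equal to $qn$ on $\Gamma$. Multiply it by a cutoff supported in $U$ and equal to one near $\Gamma$, and call the result $w_0$. Then $\operatorname{div}w_0\in C_c^\infty(\Omega)$ has integral $\int_\Gamma q=0$. Bogovskiĭ's theorem [11, Section III.3] gives $w_1\in C_c^\infty(\Omega)^d$ with the same divergence. Take $w=w_0-w_1$, and shrink $U$ if necessary. ∎

We extend $p$ smoothly to $U$ and let $f$ denote any bounded extension of the load. The function $r_{\rm ext}:=f+\Delta u-\nabla p$ vanishes in $\Omega$ and is bounded on $U$.

### 2.2. Discrete geometry

**Assumption 2.2 (inscribed meshes).** The meshes $\mathcal T_h$ are conforming, simplicial, and uniformly shape regular. They triangulate polytopes $\Omega_h$ with boundary $\Gamma_h\cup\Sigma$. The vertices of $\Gamma_h$ lie on $\Gamma$, the map $\pi:\Gamma_h\to\Gamma$ is bijective, and $\Omega_h$ agrees with $\Omega$ outside the region between $\Gamma$ and $\Gamma_h$. Every face of $\Gamma_h$ has diameter $\simeq h$.

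Let $H$ be the largest element diameter, $\mathcal F_h$ the set of wall faces, and $n_h$ the outward normal on $\Gamma_h$. The elements touching $\Gamma_h$ have diameter $\simeq h$, and their union $\omega_h$ has measure $\mathcal O(h)$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega_h)$, and $\|\cdot\|_1$ for the norm of $H^1(\Omega_h)$. The product and norm of $L^2(\Gamma_h)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{\Gamma_h}$. Our convention is $(\nabla v)_{ij}=\partial_jv_i$.

The discrete wall is a normal graph over $\Gamma$ whose height $\rho_h$ satisfies $|\rho_h|\lesssim h^2$ and $|\nabla_\Gamma\rho_h|\lesssim h$. On $\Gamma$ we have $\nabla u=\partial_nu\otimes n$ and $\partial_nu\cdot n=0$, so $(\nabla u)^\top n=0$. Consequently,

$$
|n_h-n\circ\pi|\lesssim h,\qquad |u|\lesssim h^2,\qquad |(\nabla u)^\top n_h|\lesssim h\qquad\text{on }\Gamma_h. \tag{2.1}
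$$

Let $\eta$ be a fixed cutoff with $\eta(0)=1$. The map $x+sn(x)\mapsto x+(s+\eta(s)\rho_h(x))n(x)$, $x\in\Gamma$, extends by the identity to a bi-Lipschitz map of $\Omega$ onto $\Omega_h$ with Jacobian $I+\mathcal O(h)$. The trace and Korn inequalities therefore hold uniformly:

$$
\|v\|_{\Gamma_h}\lesssim\|v\|_1,\qquad \|v\|_1\lesssim\|\nabla v+\nabla v^\top\|+\|v\|_{\Gamma_h}. \tag{2.2}
$$

For the same reason, every $s\in L^2(\Omega_h)$ with zero mean is the divergence of some $v\in H_0^1(\Omega_h)^d$ with $\|v\|_1\lesssim\|s\|$; see [3]. Finally, integration along the normal segments of length $\mathcal O(h^2)$ that fill $\Omega_h\setminus\Omega$ gives

$$
|(r_{\rm ext},v)|\lesssim h^2\|r_{\rm ext}\|_{L^\infty(\Omega_h)}\|v\|_1\qquad\forall v\in H^1(\Omega_h)^d. \tag{2.3}
$$

## 3. Divergence-free finite element methods

### 3.1. The Scott–Vogelius velocities

Let $W_h$ be the space of continuous vector fields that are polynomials of degree at most $k$ on each element.

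**Lemma 3.1 (divergence-free interpolation).** There is a linear operator $I_h$ that maps divergence-free fields $v\in H^{k+1}(\Omega_h)^d$ to divergence-free fields in $W_h$ and has the following properties.

(a) On each face $F$, the trace of $I_hv$ depends only on $v|_F$, and $\int_FI_hv=\int_Fv$.

(b) For $K\in\mathcal T_h$, $j\in\{0,1\}$, and $r\in\{2,\infty\}$,
$$|v-I_hv|_{W^{j,r}(K)}\lesssim h_K^{k+1-j}|v|_{W^{k+1,r}(K)}.$$

(c) If $d=2$, then $I_hv$ and $v$ have the same tangential derivatives at the endpoints of every edge.

The proof is in Appendix A. By (a), $g_h:=I_hu|_\Sigma$ is computable from $g$. Define

$$
Z_h:=\{v\in W_h:\operatorname{div}v=0,\ v|_\Sigma=0\},\qquad Z_h^g:=I_hu+Z_h .
$$

Every $v$ in $Z_h$ or $Z_h^g$ satisfies $\langle v,n_h\rangle=0$.

Put $\|v\|_*:=\|v\|_1+h^{1/2}\|\nabla v\|_{\Gamma_h}$. Lemma 3.1, (2.1), and the inverse trace inequality give

$$
\|u-I_hu\|_*\lesssim H^k,\qquad \|I_hu\|_{\Gamma_h}\lesssim h^2,\qquad \|\nabla v\|_{\Gamma_h}\lesssim h^{-1/2}\|\nabla v\|_{L^2(\omega_h)}\quad\forall v\in W_h. \tag{3.1}
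$$

Inserting $I_hu$ and using the smoothness of $u$ on $\omega_h$, we also obtain

$$
\|\nabla(u-v)\|_{\Gamma_h}\lesssim h^{-1/2}\|u-v\|_1+h^k\qquad\forall v\in W_h. \tag{3.2}
$$

### 3.2. The Nitsche method

Fix $\vartheta,\vartheta'\in\{0,1\}$ and set

$$
Sv:=\nabla v+\vartheta\nabla v^\top,\qquad Tv:=(\nabla v+\vartheta'\nabla v^\top)n_h,\qquad a(y,v):=(Sy,\nabla v).
$$

With $\gamma:=\mu/h$, define

$$
a_h(y,v):=a(y,v)-\langle Ty,v\rangle-\langle Tv,y\rangle+\gamma\langle y,v\rangle. \tag{3.3}
$$

The Scott–Vogelius–Nitsche velocity is the field $u_h\in Z_h^g$ such that

$$
a_h(u_h,v)=(f,v)\qquad\forall v\in Z_h. \tag{3.4}
$$

Let $\|v\|_\mu^2:=\|\nabla v\|^2+\gamma\|v\|_{\Gamma_h}^2$. By (2.2), (3.1), and Young's inequality, there is $\mu_0\ge1$ such that

$$
\|v\|_1^2\lesssim\|v\|_\mu^2\lesssim a_h(v,v)\qquad\forall v\in W_h,\quad\mu\ge\mu_0. \tag{3.5}
$$

We always assume $\mu\ge\mu_0$, so (3.4) is uniquely solvable. For $d=2$ we also allow $\mu=\infty$. This means that $u_h\in Z_h^g$ vanishes on $\Gamma_h$ and satisfies $a(u_h,v)=(f,v)$ for all $v\in Z_h$ that vanish on $\Gamma_h$.

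### 3.3. The mean-constrained method

Let

$$
V_h:=\Big\{v\in W_h:\ v|_\Sigma=0,\ \int_Fv=0\quad\forall F\in\mathcal F_h\Big\}.
$$

Fix $v\in V_h$ and $F\in\mathcal F_h$, with adjacent element $K_F$. Let $E_Fv\in\mathbb P_k(K_F)^d$ be the divergence-free field of least $L^2$ norm whose normal trace is $v\cdot n_h$ on $F$ and zero on the other faces of $K_F$.

Such a field exists. The Brezzi–Douglas–Marini degrees of freedom prescribe the normal traces. The total flux is zero, so the divergence can be removed by a field of degree $k$ with zero normal trace. Extend $E_Fv$ by zero and set

$$
R_hv:=v-\sum_{F\in\mathcal F_h}E_Fv .
$$

Then $R_hv\in H(\operatorname{div},\Omega_h)$ has zero normal trace on $\partial\Omega_h$, and $\operatorname{div}R_hv=\operatorname{div}v$. The zero face means and scaling give

$$
\|v\|_{\Gamma_h}\lesssim h^{1/2}\|\nabla v\|,\qquad \|v-R_hv\|\lesssim h\|\nabla v\|\qquad\forall v\in V_h. \tag{3.6}
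$$

The mean-constrained velocity is the field $u_h^\circ\in Z_h^g$ such that

$$
\int_Fu_h^\circ=0\quad\forall F\in\mathcal F_h,\qquad a(u_h^\circ,v)=(f,R_hv)\quad\forall v\in V_h\cap Z_h. \tag{3.7}
$$

This method has no parameter and uses no information about $\Gamma$ beyond the mesh.

## 4. Boundary corrections

We correct the wall values of $I_hu$ without changing its divergence. The face means can be removed locally in both dimensions. The full trace is treated for $d=2$, where each vertex in $\mathcal V_2$ imposes one condition.

### 4.1. Correction of the face means

**Lemma 4.1 (mean correction).** There is $y^\circ\in Z_h^g$ with $\int_Fy^\circ=0$ for all $F\in\mathcal F_h$ and $\|u-y^\circ\|_1\lesssim H^k+h^{3/2}$. The constant does not depend on $p$ or $f$.

*Proof.* We use smooth bumps supported in balls of radius $ch$. By shape regularity, $c$ can be fixed so that the following hold. The ball about the midpoint of a wall edge meets no other wall edge. The ball about the barycenter of a wall face meets no other wall face. All these balls meet $\Omega_h$ only within $\omega_h$.

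*Step 1: normal means.* If $d=2$, the flux of $u$ through a wall edge is the difference of the endpoint values of $A$, which is zero. Set $b_1:=0$.

If $d=3$, choose for each wall edge $e$ a bump $\phi_e$ with $\int_e\phi_e=1$ and $|D^j\phi_e|\lesssim h^{-1-j}$. With $t_e$ a unit tangent of $e$, set

$$
b_1:=\operatorname{curl}\sum_e\Big(\int_eA\cdot t_e\Big)\phi_et_e .
$$

The corrected potential has zero integral along every wall edge. By Stokes' theorem, $u-b_1$ has zero flux through every wall face. Since $|A|\lesssim h^4$ on $\Gamma_h$, we have $|D^jb_1|\lesssim h^{3-j}$.

*Step 2: tangential means.* The mean $\tau_F$ of $u-b_1$ over $F$ is tangent to $F$ and satisfies $|\tau_F|\lesssim h^2$. Let $n_F$ be the normal of $F$. Choose a bump $\phi_F$ such that $\partial_{n_F}\phi_F$ has mean one on $F$ and $|D^j\phi_F|\lesssim h^{1-j}$. The field

$$
b_F:=(\partial_{n_F}\phi_F)\,\tau_F-(\tau_F\cdot\nabla\phi_F)\,n_F
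$$

is divergence-free, has mean $\tau_F$ on $F$, and vanishes on the other wall faces.

*Step 3: interpolation.* Put $b:=b_1+\sum_Fb_F$ and $y^\circ:=I_h(u-b)$. By Lemma 3.1(a), $y^\circ$ lies in $Z_h^g$ and has zero face means. Since $|D^jb|\lesssim h^{2-j}$, Lemma 3.1(b) gives $|I_hb|+|\nabla I_hb|\lesssim h$. The support of $I_hb$ lies in $\omega_h$, so $\|I_hb\|_1\lesssim h^{3/2}$. ∎

### 4.2. Correction of the full trace in two dimensions

Let $d=2$ in this subsection. The first two lemmas are versions of standard steps in the Scott–Vogelius stability proof [21, 14].

**Lemma 4.2 (divergences that vanish at vertices).** Let $s$ be a piecewise polynomial of degree $k-1$ with zero mean on $\Omega_h$. Suppose that $s|_K$ vanishes at the vertices of every triangle $K$. Then $s=\operatorname{div}v$ for some $v\in W_h\cap H^1_0(\Omega_h)^2$ with $\|v\|_1\lesssim\|s\|$.

*Proof.* Take $\phi\in H_0^1(\Omega_h)^2$ with $\operatorname{div}\phi=s$ and $\|\phi\|_1\lesssim\|s\|$. Define $v_1\in W_h$ by the Hermite degrees of freedom of Appendix A. Its vertex values are the Scott–Zhang averages [22] of $\phi$, its vertex gradients are zero, and its edge and interior moments are those of $\phi$.

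This construction preserves zero boundary values and reproduces constants locally. Hence $v_1\in H_0^1(\Omega_h)^2$ and $\|v_1\|_1\lesssim\|\phi\|_1$. On each triangle, $s-\operatorname{div}v_1$ has zero mean and vanishes at the vertices. Lemma A.1 removes it by an element bubble. ∎

At a vertex $z$, order the adjacent triangles $K_1,\dots,K_m$ counterclockwise. Let $t_{j-1}$ and $t_j$ be the unit vectors from $z$ along the edges of $K_j$, and let $\alpha_j$ be the angle between them. At an interior vertex the indices are cyclic.

For $v\in W_h$, write $a_j:=\partial_{t_j}v(z)$. With $x\times y:=x_1y_2-x_2y_1$, expansion in the basis $(t_{j-1},t_j)$ gives

$$
\sin\alpha_j\;\operatorname{div}v|_{K_j}(z)=a_{j-1}\times t_j-a_j\times t_{j-1}. \tag{4.1}
$$

We call $z$ *nondegenerate* if $|\sin(\alpha_i+\alpha_{i+1})|\ge c_0$ for some interior edge $t_i$, where $c_0>0$ is independent of the mesh.

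**Lemma 4.3 (vertex systems).** Consider the equations $a_{j-1}\times t_j-a_j\times t_{j-1}=s_j$, $j=1,\dots,m$.

(i) At a boundary vertex or a nondegenerate interior vertex, there is a solution with $\sum|a_j|\lesssim\sum|s_j|$.

(ii) At a nondegenerate boundary vertex, $a_0$ and $a_m$ may be prescribed. The bound then also contains $|a_0|+|a_m|$.

(iii) Every wall vertex has $m\ge2$, and those with $m\ge3$ are nondegenerate.

*Proof.* Equation $j$ can be solved stably for $a_j$ given $a_{j-1}$, and conversely. Since $m$ is bounded, starting from $a_0=0$ proves (i) at a boundary vertex.

At a nondegenerate vertex, first solve all equations except those numbered $i$ and $i+1$. At a boundary vertex, proceed inward from $a_0$ and $a_m$. At an interior vertex, start from $a_{i+1}=0$ and proceed around $z$. The two remaining equations prescribe $a_i\times t_{i-1}$ and $a_i\times t_{i+1}$. They determine $a_i$ stably because $|t_{i-1}\times t_{i+1}|\ge c_0$.

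At a wall vertex the angles sum to $\pi+\mathcal O(h)$. Shape regularity excludes $m=1$. For $m\ge3$ it keeps $\alpha_1+\alpha_2$ away from $0$ and $\pi$. ∎

Let $X_h$ be the space of continuous vector fields $\varphi$ on $\Gamma_h$ that have degree at most $k$ on each edge and satisfy $\langle\varphi,n_h\rangle=0$. For $z\in\mathcal V_2$, let $\theta_z:=\pi-\alpha_1-\alpha_2$ be the turning angle, and define

$$
L_z\varphi:=\frac{\partial_{t_0}\varphi(z)\times t_1}{\sin\alpha_1}+\frac{\partial_{t_2}\varphi(z)\times t_1}{\sin\alpha_2},\qquad D_zv:=\partial_{t_1}v(z)\times t_1,\qquad \sigma_z:=\frac{\sin\theta_z}{\sin\alpha_1\sin\alpha_2}.
$$

The functional $L_z$ sees only the wall trace, whereas $D_z$ sees the interior edge. We have $|\sigma_z|\simeq|\theta_z|\lesssim h$. Set

$$
X_h^0:=\{\varphi\in X_h:L_z\varphi=0\quad\forall z\in\mathcal V_2\}.
$$

Sums over $z$ below run over $\mathcal V_2$. Scaling gives

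$$
h^2\sum_z|D_zv|^2\lesssim\|\nabla v\|^2,\qquad h^3\sum_z|L_z\varphi|^2\lesssim\|\varphi\|_{\Gamma_h}^2\qquad(v\in W_h,\ \varphi\in X_h). \tag{4.2}
$$

At a wall vertex, $\nabla u$ is a multiple of $t\otimes n$, where $t$ is the unit tangent of $\Gamma$. Moreover, $|n\cdot t_1|=|t\times t_1|\simeq1$. Together with Lemma 3.1(c), this yields

$$
D_zI_hu=D_zu,\qquad |D_zu|\simeq|\nabla u(z)|. \tag{4.3}
$$

**Lemma 4.4 (wall traces of divergence-free fields).**

(i) Every divergence-free $v\in W_h$ satisfies $L_zv=\sigma_zD_zv$ for $z\in\mathcal V_2$.

(ii) Let $\varphi\in X_h$, and suppose that $L_z\varphi=\sigma_z\delta_z$ for some numbers $\delta_z$, $z\in\mathcal V_2$. Then there is $v\in Z_h$ with $v|_{\Gamma_h}=\varphi$ and
$$
\|v\|_1\lesssim h^{-1/2}\|\varphi\|_{\Gamma_h}+h\Big(\sum_z\delta_z^2\Big)^{1/2}.
$$

(iii) Every $\varphi\in X_h$ satisfies
$$\operatorname{dist}_{L^2(\Gamma_h)}(\varphi,X_h^0)\lesssim h^{3/2}\Big(\sum_z|L_z\varphi|^2\Big)^{1/2}.$$

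*Proof.* *Step 1: the vertex relation.* Choose coordinates with $t_1=(1,0)$, $t_0=(\cos\alpha_1,-\sin\alpha_1)$, and $t_2=(\cos\alpha_2,\sin\alpha_2)$. For every vector $a_1$,

$$
\frac{a_1\times t_0}{\sin\alpha_1}+\frac{a_1\times t_2}{\sin\alpha_2}=(\cot\alpha_1+\cot\alpha_2)\,a_1\times t_1=\sigma_z\,a_1\times t_1. \tag{4.4}
$$

By (4.1), the divergence vanishes at $z$ in both triangles if and only if

$$
a_0\times t_1=a_1\times t_0,\qquad a_2\times t_1=a_1\times t_2. \tag{4.5}
$$

Substituting (4.5) into (4.4) proves (i).

*Step 2: lifting.* At each wall vertex, let $a_0$ and $a_m$ be the edge derivatives of $\varphi$. If $m\ge3$, Lemma 4.3 gives the remaining $a_j$ so that the right-hand sides of (4.1) vanish.

If $m=2$, determine $a_1$ from $a_1\times t_1=\delta_z$ and the first equation in (4.5). The second equation then follows from (4.4) and $L_z\varphi=\sigma_z\delta_z$. In both cases the $a_j$ are bounded by $C(|a_0|+|a_m|)$, with the additional term $C|\delta_z|$ when $m=2$.

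Define $v_1\in W_h$ as follows. On the wall it equals $\varphi$. On every other edge it is the cubic with value $\varphi(z)$ and outgoing derivative $a_j$ at an endpoint $z$ on the wall, and with zero value and derivative at an endpoint off the wall. It vanishes at the Lagrange nodes interior to triangles.

By scaling, $v_1$ satisfies the bound in (ii), and it vanishes on $\Sigma$. Its divergence vanishes at all vertices by (4.1), and has zero mean because $\langle\varphi,n_h\rangle=0$. Subtracting the field of Lemma 4.2 proves (ii).

*Step 3: distance to $X_h^0$.* For $z\in\mathcal V_2$, let $\varphi_z:=\zeta t_0$ on the edge along $t_0$, and $\varphi_z:=0$ elsewhere. Here $\zeta$ is the cubic with zero end values, outgoing derivative one at $z$, and derivative zero at the other endpoint.

Then $\varphi_z\in X_h$ and $\|\varphi_z\|_{\Gamma_h}\lesssim h^{3/2}$. Moreover, $L_z\varphi_z=1$ and $L_{z'}\varphi_z=0$ for $z'\ne z$. Hence $\varphi-\sum_z(L_z\varphi)\varphi_z\in X_h^0$, and finite overlap proves (iii). ∎

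## 5. Error analysis of the Nitsche method

Write $e:=u-u_h$ and $E:=\|e\|_1$.

### 5.1. Consistency and comparison

On $\Gamma_h$, set

$$
\lambda_h:=(p-\bar p)n_h+(\vartheta'-\vartheta)(\nabla u)^\top n_h .
$$

By (2.1) and Lemmas 2.1 and 3.1,

$$
|\lambda_h-(qn)\circ\pi|+|I_hw-(qn)\circ\pi|\lesssim h\qquad\text{on }\Gamma_h. \tag{5.1}
$$

For $v\in Z_h$, integration by parts and $\langle v,n_h\rangle=0$ give

$$
(f,v)=a(u,v)-\langle Tu,v\rangle+\langle\lambda_h,v\rangle+(r_{\rm ext},v). \tag{5.2}
$$

For $\mu<\infty$, subtracting (3.4) yields the error equation

$$
\gamma\langle u_h,v\rangle=a(e,v)-\langle Te,v\rangle+\langle Tv,u_h\rangle+\langle\lambda_h,v\rangle+(r_{\rm ext},v)\qquad\forall v\in Z_h. \tag{5.3}
$$

This suggests that $u_h$ contains the leak $\gamma^{-1}I_hw$. The inverse inequality would lose a factor $h^{-1/2}$ in the corresponding symmetry term. The next lemma avoids this loss.

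**Lemma 5.1 (symmetry term).** For every $v\in Z_h$,
$$|\langle Tv,I_hw\rangle|\lesssim\chi\|v\|_1.$$

*Proof.* We may assume $\chi=1$. With $\tilde q:=q\circ\pi$, we have $I_hw=\tilde qn_h+\mathcal O(h)$ on $\Gamma_h$. By (3.1), the remainder contributes at most $Ch^{1/2}\|\nabla v\|$.

Since $\operatorname{div}v=0$, on each wall face $F$ we have

$$
n_h\cdot Tv=(1+\vartheta')\,n_h\cdot(\nabla v)n_h=-(1+\vartheta')\operatorname{div}_Fv,
$$

where $\operatorname{div}_F$ is the tangential divergence. Integration by parts on the faces gives

$$
\sum_F\int_F\tilde q\operatorname{div}_Fv=-\sum_F\int_F\nabla_F\tilde q\cdot v+\sum_{R}\int_R\tilde q\,v\cdot(m_F+m_{F'}).
$$

Here $R=F\cap F'$ runs over the $(d-2)$-dimensional faces of $\Gamma_h$, and $m_F$, $m_{F'}$ are the outward conormals. By (2.1), $|m_F+m_{F'}|\lesssim h$. Scaling gives $h\|v\|_{L^1(R)}\lesssim\|v\|_{L^1(F)}$. Both sums on the right are therefore bounded by $C\|v\|_{\Gamma_h}$, and (2.2) concludes the proof. ∎

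**Proposition 5.2 (comparison estimate).** For $\mu_0\le\mu<\infty$ and every $y\in Z_h^g$,

$$
E\lesssim\|u-y\|_*+h^{-1/2}\|y\|_{\Gamma_h}+\sup_{0\neq v\in Z_h}\frac{\gamma|\langle y,v\rangle|}{\|v\|_\mu}+\chi\frac h\mu+h^{3/2}. \tag{5.4}
$$

*Proof.* Set $\xi:=u_h-y-\gamma^{-1}I_hw\in Z_h$. By (3.4) and (5.2), every $v\in Z_h$ satisfies

$$
\begin{aligned}
a_h(\xi,v)={}&a(u-y,v)-\langle T(u-y),v\rangle+\langle Tv,y\rangle-\gamma\langle y,v\rangle\\
&-\gamma^{-1}\big[a(I_hw,v)-\langle TI_hw,v\rangle-\langle Tv,I_hw\rangle\big]\\
&+\langle\lambda_h-I_hw,v\rangle+(r_{\rm ext},v).
\end{aligned}
$$

We use $\|v\|_{\Gamma_h}\le h^{1/2}\|v\|_\mu$ and (3.1). The first line is bounded by $C\|v\|_\mu$ times the first three terms of (5.4). The bracket is bounded by $C\chi\|v\|_\mu$, by Lemma 5.1 and $\|I_hw\|_*\lesssim\chi$. The last line is bounded by $Ch^{3/2}\|v\|_\mu$, by (5.1) and (2.3). Take $v=\xi$, and apply (3.5) and the triangle inequality. ∎

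### 5.2. The leak

**Theorem 5.3 (fixed penalty).** Let $d\in\{2,3\}$ and $\mu_0\le\mu<\infty$. Then

$$
E\lesssim H^k+\mu^{1/2}h^{3/2}+\chi\frac h\mu,\qquad \chi\frac h\mu\lesssim E+h^2. \tag{5.5}
$$

In particular, let $\mu$ be fixed and $H^k\lesssim h^{3/2}$. Then (1.2) holds if and only if $p$ is constant on $\Gamma$. Otherwise $E\simeq h$.

*Proof.* Take $y=I_hu$ in (5.4). By (3.1), the supremum is at most $\gamma^{1/2}\|y\|_{\Gamma_h}\lesssim\mu^{1/2}h^{3/2}$. This proves the first estimate.

Now let $\chi=1$, and test (5.3) with $v=I_hw$. This field and its gradient are uniformly bounded. By (5.1),

$$
\langle\lambda_h,v\rangle=\|q\|_{L^2(\Gamma)}^2+\mathcal O(h).
$$

Furthermore, (2.1), (2.2), and (3.2) give

$$
\|u_h\|_{\Gamma_h}\lesssim E+h^2,\qquad \|Te\|_{\Gamma_h}\lesssim h^{-1/2}E+h^k .
$$

Therefore

$$
\|q\|_{L^2(\Gamma)}^2\le Ch+C(\gamma+h^{-1/2})(E+h^2).
$$

For small $h$, the term $Ch$ is absorbed on the left. Since $h^{-1/2}\le\gamma$, the second estimate follows. ∎

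*Remark (local weights and convection).* The lower bound, and the upper bound for $\chi=0$, hold with the same proofs for facewise weights $\gamma_F\simeq\mu/h$. The criterion for fixed $\mu$ therefore also covers local penalties.

The lower bound also holds for the steady Navier–Stokes equations when $((u_h\cdot\nabla)u_h,v)$ is added to (3.4). For $v=I_hw$, the additional term in (5.3) is $\mathcal O(E+E^2)$, and there is nothing to prove if $E\ge1$.

### 5.3. Locking and the admissible penalties

Recall $\varepsilon_h$ and $\Lambda_h$ from (1.3).

**Theorem 5.4 (dependence on the penalty).** Let $d=2$ and $\mu_0\le\mu\le\infty$. Then

$$
E\lesssim\varepsilon_h+\chi\frac h\mu+\min\{1,\mu h^2\}\Lambda_h. \tag{5.6}
$$

If in addition $|\theta_z|\gtrsim h$ for all $z\in\mathcal V_2$, then

$$
\chi\frac h\mu+\min\{1,\mu h^2\}\Lambda_h\lesssim E+\varepsilon_h. \tag{5.7}
$$

The additional hypothesis holds whenever the curvature $\kappa$ of $\Gamma$ does not vanish. Indeed, $|\theta_z|=\frac12|\kappa(z)|(h'+h'')+\mathcal O(h^2)$, where $h'$ and $h''$ are the lengths of the two wall edges at $z$.

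*Proof.* Let $\varphi:=I_hu|_{\Gamma_h}\in X_h$. By (3.1), Lemma 4.4(i), and (4.3),

$$
\|\varphi\|_{\Gamma_h}\lesssim h^2,\qquad L_z\varphi=\sigma_zD_zu. \tag{5.8}
$$

*Step 1: removing the whole trace.* Lift $\varphi$ by Lemma 4.4(ii) with $\delta_z=D_zu$, and subtract the lifting from $I_hu$. This gives $y^\infty\in Z_h^g$ with

$$
y^\infty|_{\Gamma_h}=0,\qquad \|u-y^\infty\|_*\lesssim\varepsilon_h+\Lambda_h. \tag{5.9}
$$

For $\mu<\infty$, Proposition 5.2 yields $E\lesssim\varepsilon_h+\Lambda_h+\chi h/\mu$.

For $\mu=\infty$, the field $y^\infty$ shows that the discrete problem is solvable. By (5.2),

$$
a(u_h-y^\infty,v)=a(u-y^\infty,v)+(r_{\rm ext},v)
$$

for every $v\in Z_h$ that vanishes on $\Gamma_h$. Taking $v=u_h-y^\infty$ and using (2.2) and (2.3), we get $E\lesssim\varepsilon_h+\Lambda_h$. This proves (5.6) when $\mu h^2\ge1$.

*Step 2: removing the compatible part of the trace.* Let $\mu h^2<1$. Write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ is the $L^2(\Gamma_h)$-orthogonal projection of $\varphi$ onto $X_h^0$. By (5.8) and Lemma 4.4(iii),

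$$
\|\varphi_0\|_{\Gamma_h}\lesssim h^2,\qquad \|\varphi_1\|_{\Gamma_h}\lesssim h^{3/2}\Lambda_h\lesssim h^2 .
$$

Lift $\varphi_0$ by Lemma 4.4(ii) with $\delta_z=0$, and subtract the lifting from $I_hu$. The result $y\in Z_h^g$ has trace $\varphi_1$ and satisfies $\|u-y\|_*\lesssim\varepsilon_h$.

For $v\in Z_h$, parts (i) and (iii) of Lemma 4.4 and (4.2) give

$$
\operatorname{dist}_{L^2(\Gamma_h)}(v,X_h^0)\lesssim h^{5/2}\Big(\sum_z|D_zv|^2\Big)^{1/2}\lesssim h^{3/2}\|\nabla v\|.
$$

Since $\varphi_1$ is orthogonal to $X_h^0$,

$$
\gamma|\langle y,v\rangle|\lesssim\frac\mu h\,h^{3/2}\Lambda_h\,h^{3/2}\|\nabla v\|=\mu h^2\Lambda_h\|\nabla v\|.
$$

Proposition 5.2 now completes the proof of (5.6).

*Step 3: the lower bound.* The leak term in (5.7) is bounded by Theorem 5.3. For the locking term, put

$$
G:=E+\varepsilon_h,\qquad B:=\|u_h\|_{\Gamma_h},\qquad M:=\min\{1,\mu h^2\}.
$$

Since $|\sigma_z|\gtrsim h$, Lemma 4.4(i) gives $|D_zu_h|\lesssim h^{-1}|L_zu_h|$. Write $D_zu=D_z(I_hu-u_h)+D_zu_h$ and use (4.2) and (4.3). This gives

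$$
\Lambda_h\lesssim G+h^{-3/2}B. \tag{5.10}
$$

If $\mu=\infty$, then $B=0$ and the proof is complete.

Otherwise, test (5.3) with $v=u_h-y^\infty$. This field has the same wall trace as $u_h$, and $\|v\|_1\lesssim G+\Lambda_h$ by (5.9). From (2.3), (3.1), and (3.2),

$$
\gamma B^2\lesssim G(G+\Lambda_h)+\big(h^{-1/2}(G+\Lambda_h)+1\big)B .
$$

Since $\Lambda_h\lesssim h^{1/2}$ and $\mu\ge1$, Young's inequality gives

$$
\gamma B^2\lesssim G^2+G\Lambda_h+h/\mu .
$$

Square (5.10) and use $Mh^{-3}\le\gamma$ to obtain

$$
M\Lambda_h^2\lesssim G^2+\gamma B^2\lesssim G^2+G\Lambda_h+h/\mu .
$$

Multiply by $M$ and note that $Mh/\mu\le h^3\le G^2$. Then $(M\Lambda_h)^2\lesssim G^2+G\,M\Lambda_h$, so $M\Lambda_h\lesssim G$. ∎

**Corollary 5.5 (penalty range).** Let $d=2$. If $h^{-1/2}\lesssim\mu\lesssim h^{-1}$, then (1.2) holds for every solution and mesh family of Section 2. There are a solution and a mesh family for which (1.2) holds only in this range.

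*Proof.* The first claim follows from (5.6) and $\Lambda_h\lesssim h^{1/2}$.

For the second, let $\Omega$ be the square $(-2,2)^2$ with the closed unit disk removed. In polar coordinates $(r,\phi)$, take

$$
\psi=\Big(r\log r-\frac r2+\frac1{2r}\Big)\sin\phi,\qquad u=(\partial_2\psi,-\partial_1\psi),\qquad p=-\frac{2\cos\phi}r .
$$

Both $\psi$ and $\partial_r\psi$ vanish at $r=1$. Moreover, $\Delta\psi=2r^{-1}\sin\phi$ is a harmonic conjugate of $p$. Thus (1.1) holds with $f=0$ and $g=u|_\Sigma$. We have $\chi=1$, and $|\nabla u|=2|\sin\phi|$ on the wall.

Use quasi-uniform meshes whose first layer is a polar grid with alternating diagonals. Every second wall vertex then lies in $\mathcal V_2$, so $\Lambda_h\simeq h^{1/2}$. Theorem 5.4 gives

$$
E+h^{3/2}\simeq h^{3/2}+\frac h\mu+\min\{h^{1/2},\mu h^{5/2}\}.
$$

The right-hand side is $\mathcal O(h^{3/2})$ only in the stated range. ∎

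For this flow and $\mu=\mu_0h^{-\beta}$, the orders of convergence are as follows.

| Penalty exponent | $0\le\beta<\frac12$ | $\frac12\le\beta\le1$ | $1<\beta<2$ | $\beta\ge2$, or $\mu=\infty$ |
|---|---|---|---|---|
| Order in $H^1$ | exactly $1+\beta$ | at least $\frac32$ | exactly $\frac52-\beta$ | exactly $\frac12$ |

A test with constant wall pressure, such as circular Couette flow, cannot reveal the leak.

## 6. Error analysis of the mean-constrained method

### 6.1. Velocity

**Theorem 6.1 (pressure-robust estimate).** Let $d\in\{2,3\}$. Problem (3.7) has a unique solution, and

$$
\|u-u_h^\circ\|_1\le C_u\,(H^k+h^{3/2})+Ch^2\|r_{\rm ext}\|_{L^\infty(\Omega_h)}. \tag{6.1}
$$

Neither constant depends on $p$ or $f$. Adding $\nabla\phi$ to $f$, with $\phi\in H^1(\Omega_h)$, leaves $u_h^\circ$ unchanged.

*Proof.* By (2.2) and (3.6), $\|v\|_1^2\lesssim a(v,v)$ on $V_h$ for small $h$. The affine trial space contains the field $y^\circ$ of Lemma 4.1, so (3.7) is uniquely solvable. For $v\in V_h\cap Z_h$, the field $R_hv$ is divergence-free and has zero normal trace. Hence $(\nabla\phi,R_hv)=0$, which proves the last assertion.

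For every $v\in V_h$, integration by parts gives

$$
a(u,v)-(p,\operatorname{div}v)-(f,R_hv)=\mathcal C_h(v), \tag{6.2}
$$

where

$$
\mathcal C_h(v):=\langle(Su)n_h,v\rangle-(\Delta u,v-R_hv)-(r_{\rm ext},R_hv).
$$

We bound the three terms using (3.6).

- In the first term, subtract the facewise mean of $(Su)n_h$. The remainder is $\mathcal O(h)$, so this term is at most $C_uh^{3/2}\|\nabla v\|$.
- The second term has the same bound, because $v-R_hv$ is supported in $\omega_h$ and $\|\Delta u\|_{L^2(\omega_h)}\le C_uh^{1/2}$.
- For the third term, (2.3) and $|\Omega_h\setminus\Omega|\lesssim h^2$ give the bound $Ch^2\|r_{\rm ext}\|_{L^\infty(\Omega_h)}\|v\|_1$.

For $v=u_h^\circ-y^\circ\in V_h\cap Z_h$, equations (3.7) and (6.2) give

$$
a(v,v)=a(u-y^\circ,v)-\mathcal C_h(v).
$$

Coercivity and Lemma 4.1 prove (6.1). ∎

*Remark (lower degrees).* Theorems 5.3 and 6.1 use only parts (a) and (b) of Lemma 3.1. On barycentric refinements these hold on macroelements for every $k\ge d$. One interpolates vertex values and moments on the macro mesh and replaces Lemma A.1 by the local surjectivity of the divergence proved in [13]. Both theorems therefore hold for these elements too.

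### 6.2. Pressure and wall traction

Let $Q_h$ be the space of discontinuous piecewise polynomials of degree $k-1$ with zero mean. Normalize $p$ to have zero mean on $\Omega_h$.

**Theorem 6.2 (pressure and traction).** Let $d=2$, and suppose that all vertices off the wall are nondegenerate. Then there is a unique $p_h\in Q_h$ with

$$
(p_h,\operatorname{div}v)=a(u_h^\circ,v)-(f,R_hv)\qquad\forall v\in V_h,
$$

and

$$
\|p-p_h\|\lesssim\varepsilon_h,\qquad \|\nabla(u-u_h^\circ)\|_{\Gamma_h}+\|p-p_h\|_{\Gamma_h}\lesssim h+h^{-1/2}H^k .
$$

*Proof.* *Step 1: inf–sup stability.* Let $s\in Q_h$. At each vertex, solve the system of Lemma 4.3 with $s_j=\sin\alpha_j\,s|_{K_j}(z)$. On $\Sigma$ prescribe $a_0=a_m=0$. At wall vertices use part (i) of that lemma, which needs no nondegeneracy.

On each edge, take the quartic with zero end values, zero mean, and these outgoing derivatives. Set the values at the interior Lagrange nodes to zero. This defines $v_1\in V_h$ with $\|v_1\|_1\lesssim\|s\|$. By (4.1), Lemma 4.2 applies to $s-\operatorname{div}v_1$. Hence $s=\operatorname{div}v$ for some $v\in V_h$ with $\|v\|_1\lesssim\|s\|$.

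*Step 2: error estimates.* Step 1 and (3.7) give existence and uniqueness of $p_h$. Let $P_h$ be the $L^2$ projection onto $Q_h$. By (6.2),

$$
(P_hp-p_h,\operatorname{div}v)=a(u-u_h^\circ,v)-\mathcal C_h(v)\qquad\forall v\in V_h .
$$

Step 1 and Theorem 6.1 give $\|P_hp-p_h\|\lesssim\varepsilon_h$. Polynomial approximation then proves the first estimate. The second follows from (3.2), the inverse trace inequality for $P_hp-p_h$, and $\|p-P_hp\|_{\Gamma_h}\lesssim h^k$. ∎

Thus, when $H^k\lesssim h^{3/2}$, the drag computed by integrating the discrete traction over $\Gamma_h$ converges with order at least one. This holds even on the meshes for which the strong wall condition locks.

## Appendix A. Divergence-free interpolation

The degrees of freedom below are those of the Stokes elements of Falk and Neilan [9] and Neilan [17]. Lemma A.1 goes back to Vogelius [24] for $d=2$ and to [17] for $d=3$. We include short proofs.

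**Lemma A.1 (element bubbles).** Let $s\in\mathbb P_{k-1}(K)$ have zero mean and vanish on all $(d-2)$-dimensional faces of $K$. Then $s=\operatorname{div}B_Ks$, where $B_Ks\in\mathbb P_k(K)^d$ vanishes on $\partial K$, depends linearly on $s$, and satisfies $\|\nabla B_Ks\|_{L^2(K)}\lesssim\|s\|_{L^2(K)}$.

*Proof.* Let $x_0,\dots,x_d$ be the vertices of $K$ and $\ell_0,\dots,\ell_d$ its barycentric coordinates. Put $b_\beta:=\ell^\beta/\beta!$. The polynomials $b_\beta$ with $|\beta|=k-1$ form a basis of $\mathbb P_{k-1}(K)$ and all have the same integral. The admissible $s$ are therefore spanned by the differences $b_\beta-b_{\beta'}$ in which each of the two multi-indices has at most one zero entry.

Every such $\beta$ equals $\alpha-e_i$ for some $\alpha$ with $|\alpha|=k$ and all entries positive. The polynomial $b_\alpha$ vanishes on $\partial K$, and

$$
\operatorname{div}\big(b_\alpha\,(x_j-x_i)\big)=b_{\alpha-e_j}-b_{\alpha-e_i}.
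$$

Any two such $\alpha$ are joined by moves $\alpha\mapsto\alpha'=\alpha-e_i+e_j$ that keep all entries positive. Since $\alpha-e_i=\alpha'-e_j$, all the required differences lie in the range of the divergence. Fix a right inverse on a reference simplex and transform it by the Piola map. ∎

*Proof of Lemma 3.1.* Define $J_hv$ componentwise by matching the following data.

- For $d=2$: values and gradients at vertices, edge moments against $\mathbb P_{k-4}$, and interior moments against $\mathbb P_{k-3}$.
- For $d=3$: derivatives of order at most two at vertices; on each edge, moments of the function against $\mathbb P_{k-6}$ and of two normal derivatives against $\mathbb P_{k-5}$; face moments against $\mathbb P_{k-6}$; and interior moments against $\mathbb P_{k-4}$.

The number of data equals $\dim\mathbb P_k$. Suppose that they all vanish for a polynomial. It then vanishes on the edges, and for $d=3$ so does its gradient. For $d=3$, its trace on a face is the square of the face bubble times an element of $\mathbb P_{k-6}$, and hence is zero. In both dimensions the interior moments then force the polynomial to vanish.

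The same argument shows that the trace of $J_hv$ on a face depends only on $v$ on that face. Thus $J_hv\in W_h$ satisfies (a) and (c). For $d=3$, integration by parts along an edge shows that the moments of the tangential derivative against $\mathbb P_{k-5}$ are matched as well. Hence $J_h$ is affine invariant, and the Bramble–Hilbert lemma gives (b) for $J_h$.

Now let $\operatorname{div}v=0$ and $s:=\operatorname{div}J_hv|_K$. The face means show that $s$ has zero mean, and the vertex data show that it vanishes at the vertices. For $d=3$, the restriction of $s$ to an edge vanishes to second order at both endpoints and is orthogonal to $\mathbb P_{k-5}$. It is therefore zero.

Set $I_hv|_K:=J_hv-B_Ks$. This field is divergence-free and has the same traces as $J_hv$. Since $s=\operatorname{div}(J_hv-v)$, Lemma A.1 and scaling give (b) for $I_h$. ∎

## References

1. I. Babuška, *The finite element method with penalty*, Math. Comp., 27 (1973), pp. 221–228.
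2. A. Berger, R. Scott, and G. Strang, *Approximate boundary conditions in the finite element method*, Symposia Mathematica X, Academic Press, 1972, pp. 295–313.
3. C. Bernardi, M. Costabel, M. Dauge, and V. Girault, *Continuity properties of the inf-sup constant for the divergence*, SIAM J. Math. Anal., 48 (2016), pp. 1250–1271.
4. D. Boffi and L. Gastaldi, *Finite element approximation on piecewise smooth domains*, arXiv:2610.31822, 2026.
5. D. Boffi and H. Li, *Parametric mixed finite elements for Stokes flow on curved domains*, arXiv:2612.20494, 2026.
6. M. Crouzeix and P.-A. Raviart, *Conforming and nonconforming finite element methods for solving the stationary Stokes equations I*, RAIRO, 7 (1973), pp. 33–75.
7. R. Durst and M. Neilan, *General degree divergence-free finite element methods for the Stokes problem on smooth domains*, arXiv:2404.14226, 2024.
8. F. Eickmann, L. R. Scott, and T. Tscherpel, *Scott–Vogelius element and iterated penalty method for inhomogeneous Dirichlet boundary conditions*, arXiv:2509.17899, 2025.
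9. R. S. Falk and M. Neilan, *Stokes complexes and the construction of stable finite elements with pointwise mass conservation*, SIAM J. Numer. Anal., 51 (2013), pp. 1308–1326.
10. T. Frachon, E. Nilsson, and S. Zahedi, *Divergence-free cut finite element methods for Stokes flow*, arXiv:2304.14230, 2023.
11. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
12. I. G. Gjerde and L. R. Scott, *Verification and validation of cylinder drag: Pressure and stress approximations on curved boundaries*, arXiv:2306.12362, 2023.
13. J. Guzmán and M. Neilan, *Inf-sup stable finite elements on barycentric refinements producing divergence-free approximations in arbitrary dimensions*, SIAM J. Numer. Anal., 56 (2018), pp. 2826–2844.
14. J. Guzmán and L. R. Scott, *The Scott–Vogelius finite elements revisited*, Math. Comp., 88 (2019), pp. 515–529.
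15. A. Linke, *On the role of the Helmholtz decomposition in mixed methods for incompressible flows and a new variational crime*, Comput. Methods Appl. Mech. Engrg., 268 (2014), pp. 782–800.
16. H. Liu, M. Neilan, and M. B. Otus, *A divergence-free finite element method for the Stokes problem with boundary correction*, arXiv:2105.10409, 2021.
17. M. Neilan, *Discrete and conforming smooth de Rham complexes in three dimensions*, Math. Comp., 84 (2015), pp. 2059–2081.
18. M. Neilan and M. B. Otus, *Divergence-free Scott–Vogelius elements on curved domains*, arXiv:2008.06429, 2020.
19. J. Nitsche, *Über ein Variationsprinzip zur Lösung von Dirichlet-Problemen bei Verwendung von Teilräumen, die keinen Randbedingungen unterworfen sind*, Abh. Math. Sem. Univ. Hamburg, 36 (1971), pp. 9–15.
20. L. R. Scott, the "zero gradient" prize problem, personal web page, University of Chicago (cited from memory).
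21. L. R. Scott and M. Vogelius, *Norm estimates for a maximal right inverse of the divergence operator in spaces of piecewise polynomials*, RAIRO Modél. Math. Anal. Numér., 19 (1985), pp. 111–143.
22. L. R. Scott and S. Zhang, *Finite element interpolation of nonsmooth functions satisfying boundary conditions*, Math. Comp., 54 (1990), pp. 483–493.
23. P. Tian, S. Wu, and H. Zhou, *A mixed finite element method for the Babuška paradox using only discrete geometry*, arXiv:2609.18537, 2026.
24. M. Vogelius, *A right-inverse for the divergence operator in spaces of piecewise polynomials*, Numer. Math., 41 (1983), pp. 19–37.
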